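\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\bg}{{\bar g}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Frobenius Pull-back in Arbitrary Rank]
{Frobenius Pull-back of Vector Bundles of Arbitrary Rank in Characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a curve of genus at least 2 in characteristic 2, Frobenius pull-back
destabilizes some semi-stable bundles. We count these bundles over a finite
field, in every rank and degree. The answer is an explicit finite formula in
the zeta function of the curve. We also determine which Higgs bundles are
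limits of Frobenius pull-backs. In odd rank they are exactly those of even
degree whose Higgs field has square zero. For odd rank prime to the degree,
this gives an irreducible projective moduli space, birational to the moduli
space of bundles, on which Frobenius pull-back is a morphism.
\end{abstract}
\maketitle

\section{Introduction and Results}

Let $k$ be a perfect field of characteristic 2, and let $X$ be a smooth,
projective, geometrically connected curve of genus $g\ge2$ over $k$. Write
$\Omega$ for the canonical bundle, $\bg=g-1$, and
$$
F:X\longrightarrow X'
$$
for the relative Frobenius morphism. Let $M'$ be the moduli scheme of
semi-stable bundles of rank $r$ and degree $d$ on $X'$, and let $M$ be that of
rank $r$ and degree $2d$ on $X$. The rule $E\mapsto F^*E$ gives a morphism to
$M$ on the open set $U\subset M'$ where $F^*E$ is semi-stable. We call the
remaining semi-stable bundles \emph{destabilized}.

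For $g=r=2$ and determinant a theta characteristic, Joshi and Xia \cite{JX}
found all destabilized bundles and used Higgs fields to restore the
semi-stability of their pull-backs. Rank 2 in characteristic 2 was studied
further by Laszlo and Pauly \cite{LaP}, and the destabilized bundles of rank 2
were described in every genus by Joshi, Ramanan, Xia and Yu \cite{JRXY}.
In odd characteristic, the length of the destabilized locus for $g=r=2$ is
computed in \cite{LP,Os}. For higher rank, see \cite{JP} on the most unstable
pull-backs and \cite{Li} on rank 3 in characteristic 3. We take up the two
problems of \cite{JX}, counting the destabilized bundles and completing the
map by Higgs bundles, in arbitrary rank and genus.

Suppose first that $k=\FF_q$. The \emph{mass} of a collection of objects is the
sum of $1/|\mathrm{Aut}|$ over its isomorphism classes. Let $J$ be the group of
line bundles of degree 0 on $X$, and let $b_n$ be the number of effective
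divisors of degree $n$. Put
$$
Z(t)=\sum_{n\ge0}b_nt^n,\qquad \beta=\frac{|J|}{q-1},\qquad
c(t)=q^{-\bg}\,\frac{Z(t)}{Z(t/q)}=\sum_{\ell\ge0}c_\ell t^\ell .
$$
For $n\in\Z^r$ put $|n|=\sum n_i$ and $\rho(n)=\frac12\sum_{i<j}(n_i-n_j)$.
Let $\iota$ be a permutation of $\{1,\dots,r\}$ with $\iota^2=1$, and let
$o(\iota)$ be its number of orbits. In the product
\begin{equation}\label{eq:phi}
\prod_i z_i^{n_i}\ \prod_{a<\iota(a)}z_a^{-2\bg}Z(z_a^2)
\prod_{\substack{a<i<\iota(a)\\ a<\iota(i)}}c(z_az_i),
\end{equation}
expand $Z$ and $c$ as power series, set $z_{\iota(a)}=z_a^{-1}$ for
$a<\iota(a)$, and average over $z_i=\pm1$ for each fixed point $i$. Let
$\Phi_\iota(n)$ be the constant term of the result. It is a finite sum, as we
shall see in Section~\ref{sec:flags}. Define
$$
P(n)=q^{\binom r2\bg-\rho(n)}\sum_{\iota^2=1}\beta^{o(\iota)}\,\Phi_\iota(n).
$$

We also need some coefficients that depend on the curve only through $q$ and
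$g$. Fix a rational number $\mu>2\bg$. For sequences $n=(n_1,\dots,n_r)$ of
non-negative integers, define $\kappa_\mu(n)$ and $\eta_\mu(n)$ as follows.
Both equal 1 on the empty sequence. For $r\ge1$ we set $\kappa_\mu(n)=0$ if
$|n|<r\mu$, and $\eta_\mu(n)=0$ if $|n|\ge r\mu$. The remaining value is
determined by
\begin{multline}\label{eq:kappa}
\sum_{i=0}^r q^{n_1+\dots+n_i-i\bg}\,
\kappa_\mu(n_1,\dots,n_i)\,\eta_\mu(n_{i+1},\dots,n_r)\\
=\kappa_\mu(n)+\kappa_\mu(n_2,\dots,n_r).
\end{multline}

\begin{thm}\label{thm:count}
Suppose $k=\FF_q$.
\begin{enumerate}
\item The pairs consisting of a bundle $E$ on $X'$ and a complete flag of
subbundles of $F^*E$, with successive quotients of degrees $n_1,\dots,n_r$,
have mass $P(n)$.
\item For $d>r\bg$, the bundles $E$ of rank $r$ and degree $d$ with $F^*E$
semi-stable have mass
$$
\beta^{-r}\sum_{\substack{n_1,\dots,n_r\ge0\\ |n|=2d}}
\kappa_{2d/r}(n)\,b_{n_1}\cdots b_{n_r}\,P(n).
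$$
\item More generally, fix ranks $r_j$ with sum $r$ and slopes
$\mu_1>\dots>\mu_m>2\bg$. The bundles $E$ for which $F^*E$ has this
Harder--Narasimhan type have mass
$$
\beta^{-r}\sum_n\kappa_{\mu_1}(n^{(1)})\cdots\kappa_{\mu_m}(n^{(m)})\,
b_{n_1}\cdots b_{n_r}\,P(n).
$$
Here $n$ runs over the concatenations of sequences
$n^{(j)}\in\Z_{\ge0}^{r_j}$ with $|n^{(j)}|=r_j\mu_j$.
\end{enumerate}
\end{thm}

The lower bounds on the slopes can always be arranged by tensoring with a line
bundle. If $F^*E$ is semi-stable, so is $E$. The mass of all semi-stable bundles
is known from Harder--Narasimhan and Desale--Ramanan \cite{HN,DR}, so
subtracting the formula in (2) counts the destabilized ones.

\begin{cor}\label{cor:count}
The mass of the destabilized bundles of rank $r$ and degree $d$ depends only on
$r$, $d$ and the zeta function of $X$. If $r$ and $d$ are coprime and
$k=\overline{\FF}_2$, the virtual Poincar\'e polynomial of $M'\setminus U$
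depends only on $g$, $r$ and $d$. So do its dimension and its number of
components of that dimension.
\end{cor}

In Section~\ref{sec:low} we give short forms of the count in ranks 2 and 3.
For instance, a curve of genus 2 has exactly
\begin{equation}\label{eq:example}
|J|^2\,\bigl(q^3+2q^2+2q+2-|X(\FF_q)|\bigr)
\end{equation}
destabilized bundles of rank 3 and degree 1.

Now let $k$ be algebraically closed. For $\lambda\in k$, a
\emph{$\lambda$-connection} on a bundle $V$ is a $k$-linear map
$\nabla:V\to V\otimes\Omega$ with $\nabla(fv)=f\nabla v+\lambda v\otimes df$
\cite{Si}. Call it \emph{dormant} if $\nabla_{d/dx}^2=0$ for every local
coordinate $x$. By Cartier's theorem \cite[Theorem 5.1]{Ka}, the dormant
objects with $\lambda\ne0$ are the bundles $F^*E$ with $\lambda$ times their
canonical connection. Those with $\lambda=0$ are the Higgs bundles $(V,\theta)$
with $\theta^2=0$. Such a \emph{square-zero} Higgs bundle has a homology sheaf
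$$
H(\theta)=\ker\theta\,\big/\,\bigl(\theta(V)\otimes\Omega^{-1}\bigr).
$$
A Higgs bundle is a \emph{limit of Frobenius pull-backs} if, in the stack of
all triples $(V,\lambda,\nabla)$, it lies in the closure of the dormant objects
with $\lambda\ne0$.

\begin{thm}\label{thm:limit}
Suppose $k$ is algebraically closed.
\begin{enumerate}
\item The set of limits of Frobenius pull-backs is the closure of the set of
square-zero Higgs bundles for which $H(\theta)$ is the Frobenius pull-back of a
vector bundle (possibly zero). It is a union of irreducible components of the
stack of square-zero Higgs bundles.
\item A Higgs bundle $(V,\theta)$ of odd rank is a limit of Frobenius pull-backs
if and only if $\deg V$ is even and $\theta^2=0$.
\end{enumerate}
\end{thm}

Suppose that $r$ and $2d$ are coprime, so that $M'$ and $M$ are smooth and
projective. Let $R$ be the reduced scheme that parametrizes a bundle $V\in M$
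together with a non-zero dormant pair $(\lambda,\nabla)$ on $V$, taken up to a
scalar.

\begin{cor}\label{cor:resolve}
The scheme $R$ is an irreducible projective variety. It contains $U$ as a dense
open set, and the projection $R\to M$ is a morphism extending $F^*$. The
complement of $U$ parametrizes the stable bundles with a non-zero square-zero
Higgs field, up to a scalar. The largest open subset of $M$ over which
$F^*:U\to M$ is finite consists of the bundles that carry no such field.
\end{cor}

The Higgs fields in \cite{JX} live on the source and are twisted by a theta
characteristic. Ours live on the target and are twisted by $\Omega$. In rank 2,
connections with nilpotent $p$-curvature are compared with nilpotent Higgs
fields by Pham and Pauly \cite{PP}.

The results have three limitations. The proofs use $p=2$ throughout, and we
obtain no analogue in odd characteristic. Theorem~\ref{thm:count}(3) counts all
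$E$ with a given type of pull-back, not only the semi-stable ones. In even rank,
Theorem~\ref{thm:limit}(1) reduces the list of components to the dominance of
$F^*$ in even ranks, which we do not decide in all degrees.

Several ideas come from elsewhere. The sum over involutions is an inseparable
analogue of the one that occurs in the Galois periods of Eisenstein series
\cite{JLR}. That semi-stability can be expressed by counts of complete flags is
a theorem of Schiffmann \cite{Sch}. We make it explicit by the wall-crossing
argument for pairs \cite{Th,Br}. The dimension count in Section~\ref{sec:strata}
is a case of Laumon's theorem on the nilpotent cone \cite{Lau}, and the
deformation in Section~\ref{sec:deform} starts from the Rees construction
\cite{Si}.

\section{Bundle Extensions and Flags in a Frobenius Pull-back}\label{sec:flags}

In this section and the next, $k=\FF_q$. The curves $X$ and $X'$ have the same
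zeta function, and on either one the line bundles of a given degree have mass
$\beta$. For coherent sheaves $A$ and $C$ put
\begin{align*}
\chi(A,C)&=\dim\Hom(A,C)-\dim\Ext^1(A,C)\\
&=\rk A\deg C-\rk C\deg A-\bg\rk A\rk C .
\end{align*}
The extensions of a fixed $A$ by a fixed $C$ have mass $q^{-\chi(A,C)}$, spread
evenly over $\Ext^1(A,C)$. Since $\Ext^2$ vanishes on a curve, a generic
isomorphism of bundles in either argument induces a surjection on $\Ext^1$
between bundles.

For a bundle $V$ of rank $r$ and $n\in\Z^r$, let $e_n(V)$ be the number of flags
of subbundles $0=V_0\subset\dots\subset V_r=V$ in which $V_i/V_{i-1}$ is a line
bundle of degree $n_i$. The next lemma is a form of the classical constant term
formula for Eisenstein series.

\begin{lem}\label{lem:average}
Let $A$ be a line bundle of degree $m$, let $W$ be a bundle of rank $s-1$, and
let $a\in\Z^s$. The average of $e_a(Q)$ over the extensions
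$0\to A\to Q\to W\to0$ is
$$
\sum_{j=1}^{s}\ \sum_{\substack{\ell_1,\dots,\ell_{j-1}\ge0\\
\ell_1+\dots+\ell_{j-1}=a_j-m}}
q^{\rho(m,a')-\rho(a)}\,c_{\ell_1}\cdots c_{\ell_{j-1}}\,e_{a'}(W),
$$
where $a'=(a_1+\ell_1,\dots,a_{j-1}+\ell_{j-1},a_{j+1},\dots,a_s)$.
\end{lem}

\begin{proof}
We use induction on $s$. The flags that begin with $A$ give the term $j=1$, and
for $s=1$ there are no others.

Any other flag begins with a line bundle $L$ that maps injectively to $W$. Let
$L'$ be the saturation of its image, and write $\deg L'=a_1+\ell$. Fix $L'$, and
let $Q'\subset Q$ be its inverse image. A uniformly random $Q$ can be chosen in
two steps. First choose the class of $Q'$ uniformly in $\Ext^1(L',A)$. Then
choose uniformly a class in $\Ext^1(W/L',Q')$ that lifts the class of $W$.

Let $D$ be an effective divisor. The average number of lifts of
$L'(-D)\subset L'$ to $Q'$ is
$$
q^{\chi(L'(-D),A)}=q^{m-\deg L'-\bg+\deg D}.
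$$
The generating series of these numbers is $q^{m-\deg L'-\bg}Z(qt)$. Each lift has
a unique saturation, so the series for the saturated lifts is obtained on
dividing by $Z(t)$. It equals $q^{m-\deg L'}c(qt)$. The average number of
choices for $L$ is therefore $q^{m-a_1}c_\ell$.

Fix $Q'$ and $L$. Then $A'=Q'/L$ is a line bundle of degree $m+\ell$ containing
$A$. The classes available in the second step form a coset of the image of
$\Ext^1(W/L',A)$, and this group surjects onto $\Ext^1(W/L',A')$. Hence $Q/L$ is
a uniformly random extension of $W/L'$ by $A'$. Apply the induction hypothesis
to it and sum over $L'$. This gives the terms with $j>1$ and $\ell_1=\ell$. The
powers of $q$ agree because, for any sequence $a''$,
$$
\rho(m,a_1+\ell,a'')-\rho(a_1,m+\ell,a'')=m-a_1 .
$$
\end{proof}

Call a subbundle of $F^*E$ \emph{horizontal} if the canonical connection
preserves it. By Cartier's theorem these are the pull-backs of the subbundles of
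$E$. The next lemma is where characteristic 2 enters.

\begin{lem}\label{lem:line}
Giving a bundle $E$ on $X'$ with a non-horizontal line subbundle $L\subset F^*E$
is equivalent to giving
\begin{enumerate}
\item[(a)] a line bundle $A$ on $X$,
\item[(b)] a subsheaf $G\subset F_*A$ of finite colength $\ell$ such that
$F^*G\to A$ is onto, and
\item[(c)] an extension of bundles $0\to G\to E\to E_2\to0$.
\end{enumerate}
Here $L=\ker(F^*G\to A)$ and $\deg A=\deg L-2\bg+2\ell$. For given $A$ and $\ell$
there are $q^\ell b_\ell$ choices in (b). If the class in (c) is uniformly
random, then $F^*E/L$ is a uniformly random extension of $F^*E_2$ by $A$.
\end{lem}

\begin{proof}
Let $v$ be a non-zero rational section of $L$. Since $\nabla_{d/dx}^2=0$, the
plane spanned by $v$ and $\nabla_{d/dx}v$ is horizontal. So there is a unique
rank 2 subbundle $G\subset E$ with $L\subset F^*G$. Put $A=F^*G/L$. The map
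$G\to F_*A$ adjoint to the projection is injective precisely because $L$ is not
horizontal. This gives the equivalence. The degree formula follows from
$\deg F_*A=\deg A+\bg$ and $2\deg G=\deg L+\deg A$.

The subsheaves of finite colength in a rank 2 bundle have generating series
$Z(t)Z(qt)$. Each such subsheaf of $F_*A$ generates a unique $A(-D)$, and
$F_*(A(-D))$ has colength $\deg D$. The subsheaves that generate $A$ therefore
have series $Z(qt)$.

Finally, the class of $F^*E/L$ is the image of the class of $E$ under the
surjection
$$
\Ext^1(E_2,G)\longrightarrow\Ext^1(E_2,F_*A)=\Ext^1(F^*E_2,A).
$$
\end{proof}

Let $S(n)=\sum_E e_n(F^*E)/|\mathrm{Aut}\,E|$ be the mass in
Theorem~\ref{thm:count}(1), and put
$$
T(n)=q^{\rho(n)-\binom r2\bg}\,S(n),\qquad T(\emptyset)=1 .
$$

\begin{prop}\label{prop:rec}
Let $\epsilon(m)$ be $1$ for even $m$ and $0$ for odd $m$. Then
$$
T(n)=\beta\,\epsilon(n_1)\,T(n_2,\dots,n_r)
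+\beta\sum_{j=2}^r\ \sum b_\ell\,c_{\ell_2}\cdots c_{\ell_{j-1}}\,T(n').
$$
The inner sum is over the non-negative integers $\ell,\ell_2,\dots,\ell_{j-1}$
with
$$
2\ell+\ell_2+\dots+\ell_{j-1}=n_j-n_1+2\bg ,
$$
and $n'=(n_2+\ell_2,\dots,n_{j-1}+\ell_{j-1},n_{j+1},\dots,n_r)$.
\end{prop}

\begin{proof}
Let $L$ be the first member of the flag. Suppose $L=F^*E_0$. Then $n_1$ is even,
and the data consist of $E_0$, a bundle $E/E_0$ with a flag in its pull-back,
and an extension. We have
$$
-\chi(E/E_0,E_0)=(r-1)\bg+\rho(n_2,\dots,n_r)-\rho(n).
$$
This gives the first term.

Suppose $L$ is not horizontal. Use Lemma~\ref{lem:line}, with
$m=\deg A=n_1-2\bg+2\ell$, and apply Lemma~\ref{lem:average} to $F^*E/L$. The
contribution to $S(n)$ is the sum, over the indices in the statement, of
$$
\beta\,q^\ell b_\ell\;q^{-\chi(E_2,G)}\;q^{\rho(n_1,m,n')-\rho(n)}\;
c_{\ell_2}\cdots c_{\ell_{j-1}}\,S(n').
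$$
Here $2\deg G=n_1+m$ and $2\deg E_2=|n'|$, so
$$
-\chi(E_2,G)=2(r-2)\bg+\tfrac12(n_1-m)+\rho(n')-\rho(n_1,m,n').
$$
Since $\frac12(n_1-m)=\bg-\ell$, the total exponent of $q$ is
$(2r-3)\bg+\rho(n')-\rho(n)$. As $2r-3=\binom r2-\binom{r-2}2$, this gives the
second term.
\end{proof}

The numbers $\sum_\iota\beta^{o(\iota)}\Phi_\iota(n)$ obey the same recursion.
If $\iota(1)=1$, then $z_1$ occurs in \eqref{eq:phi} only through $z_1^{n_1}$,
whose average is $\epsilon(n_1)$. If $\iota(1)=j>1$, the factors that contain
$z_1$ or $z_j=z_1^{-1}$ are
$$
z_1^{\,n_1-n_j-2\bg}\,Z(z_1^2)\prod_{1<i<j}c(z_1z_i).
$$
Their constant term in $z_1$ is the finite sum
$\sum b_\ell\prod_i c_{\ell_i}z_i^{\ell_i}$ over the indices of
Proposition~\ref{prop:rec}. By induction $\Phi_\iota(n)$ is a finite sum and
$S(n)=P(n)$. This proves Theorem~\ref{thm:count}(1).

\section{The Number of Destabilized Bundles}

\subsection{Semi-stability in terms of flags}
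For functions $\phi,\psi$ on the isomorphism classes of bundles on $X$, the Hall
product is
$$
(\phi*\psi)(V)=\sum_{W\subset V}\phi(W)\,\psi(V/W),
$$
where $W$ runs over subbundles. The unit $\delta$ is the characteristic function
of the zero bundle. Extending $e_n$ by zero to other ranks, we have
$e_n=e_{n_1}*\dots*e_{n_r}$.

A bundle has only finitely many subbundles of degree above a given bound. So a
product is a finite sum on each $V$, and is associative, whenever its first
factors are supported in slopes bounded below and the others in slopes bounded
above. The computation that follows involves only such products.

Put $s_n=\beta^{-r}b_{n_1}\cdots b_{n_r}e_n$ for $n\in\Z_{\ge0}^r$.

\begin{prop}\label{prop:ss}
Let $\mu>2\bg$, and let $u$ be the characteristic function of the bundles whose
Harder--Narasimhan slopes are all at least $\mu$, including the zero bundle.
Then $u=\sum_n\kappa_\mu(n)\,s_n$.
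\end{prop}

\begin{proof}
Let $f$ be the characteristic function of the bundles whose Harder--Narasimhan
slopes are all less than $\mu$, again including zero. By uniqueness of the
Harder--Narasimhan filtration, $u*f$ is the constant function 1. Put
$$
h(V)=\frac1{|J|}\sum_{L\in J}|\Hom(L,V)| .
$$
We compute $h$ in two ways.

A non-zero map $L\to V$ factors through a unique line subbundle. A line bundle
of degree $i$ receives $(q-1)b_i$ non-zero maps in total from the $L\in J$.
Hence $h=(\delta+s)*u*f$, where $s=\sum_{i\ge0}s_i$.

On the other hand, if $u(W)=1$ then $\Ext^1(L,W)=0$ for all $L\in J$, because
$\mu>2\bg$. Hence $h=u'*(hf)$, where $u'(W)=q^{\deg W-\bg\rk W}u(W)$ and $hf$
is the pointwise product.

The function $f$ has the inverse $\sum_j(\delta-f)^{*j}$, a finite sum in each
rank. Put $w=(hf)*f^{-1}$. Then
\begin{equation}\label{eq:birkhoff}
u'*w=(\delta+s)*u .
\end{equation}
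In positive rank, $u$ is supported in slopes at least $\mu$, and $w$ in slopes
less than $\mu$. Take the component of \eqref{eq:birkhoff} of rank $r\ge1$ and
degree $i$. It expresses $(q^{i-r\bg}-1)u_{r,i}+w_{r,i}$ in terms of components
of smaller rank. At most one of $u_{r,i}$ and $w_{r,i}$ is allowed to be
non-zero, and $q^{i-r\bg}\ne1$ if $i\ge r\mu$. So \eqref{eq:birkhoff} and the
support conditions determine $u$ and $w$. By \eqref{eq:kappa}, the functions
$\sum\kappa_\mu(n)s_n$ and $\sum\eta_\mu(n)s_n$ satisfy the same conditions.
\end{proof}

In rank $r$ and degree $r\mu$, the function $u$ is the characteristic function of
the semi-stable bundles. The characteristic function of a Harder--Narasimhan
type is the Hall product of those of its semi-stable factors. Evaluate it at
$F^*E$, sum over $E$, and use Theorem~\ref{thm:count}(1). This proves parts (2)
and (3) of Theorem~\ref{thm:count}.

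\begin{proof}[Proof of Corollary~\ref{cor:count}]
Let $\omega_1,\dots,\omega_{2g}$ be the eigenvalues of Frobenius on the first
$\ell$-adic cohomology of $X$. By Theorem~\ref{thm:count} and \cite{HN,DR}, the
mass of the destabilized bundles is a rational function of $q$ and the
$\omega_i$ that depends only on $g,r,d$. Its denominator is a product of factors
$q$, $q^j-1$ and $|J|=\prod(1-\omega_i)$. This gives the first assertion.

Let $r$ and $d$ be coprime, and choose a model of $X$ over $\FF_q$. The number
of $\FF_{q^m}$-points of $M'\setminus U$ is $q^m-1$ times the mass. By \cite{De}
it has the form $\sum n_\alpha\alpha^m$, where each $\alpha$ is a Weil number of
some weight $w(\alpha)$, and the virtual Poincar\'e polynomial is
$\sum n_\alpha t^{w(\alpha)}$. Clear denominators in our formula. It holds for
all $m$, so it is an identity in the group ring of the group of Weil numbers.
Now apply the homomorphism $\alpha\mapsto t^{w(\alpha)}$. It sends $q$ to $t^2$,
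each $\omega_i$ to $t$, and the denominator to a non-zero polynomial. So the
virtual Poincar\'e polynomial depends only on $g,r,d$. Its leading term gives
the dimension and the number of components of that dimension.
\end{proof}

\subsection{Ranks 2 and 3}\label{sec:low}
In low rank it is quicker to use Theorem~\ref{thm:count}(1) directly. By the
proof of Proposition~\ref{prop:rec}, the term $\iota=1$ of $P(n)$ counts the
flags all of whose members are horizontal.

A bundle $E$ of rank 2 is destabilized exactly when $F^*E$ has a non-horizontal
line subbundle of degree $n_1>d$, and this subbundle is then unique. The term
$\iota=(12)$ of $P(n)$ is $\beta q^\ell b_\ell$, with $\ell=\bg-(n_1-d)$. So the
destabilized bundles have mass
$$
\beta\sum_{\ell=0}^{g-2}q^\ell b_\ell .
$$
For $g=2$ they are the $|J|$ bundles $F_*A$, in agreement with \cite{JX,JRXY}.

\begin{prop}
Let $r=3$ and $\mu=2d/3$. Let $x$ run over the positive elements of $\Z-\mu$,
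and $y$ over those of $\Z+\mu$. Put
$\sigma(x)=\sum_{0\le\ell\le\bg-x}q^{5\bg-3x-2\ell}\,b_\ell$. The destabilized
bundles have mass
$$
\beta^2\Bigl(\sum_x\sigma(x)+\sum_y\sigma(y)
-\sum_{x,y}q^{3\bg-x-y}\,[t^{2\bg-x-y}]\,Z(t^2)c(t)\Bigr).
$$
\end{prop}

\begin{proof}
For a bundle $V$ of rank 3, count the line subbundles of slope greater than
$\mu(V)$. Add the number of such rank 2 subbundles, and subtract the number of
flags made of one of each. The result is 0 if $V$ is semi-stable and 1
otherwise. This is the rank 3 case of the formal inversion of the
Harder--Narasimhan recursion \cite{Re}. Apply it to $F^*E$ and to $E$, and
subtract. The required mass is the same alternating sum, taken over the lines,
planes and flags in $F^*E$ that are not entirely horizontal.

By Lemma~\ref{lem:line}, the lines of degree $\mu+x$ contribute
$\beta^2\sum_{\ell\ge0}q^{5\bg-3x-2\ell}b_\ell$. The sum over $x$ converges.
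The flags have degrees $n=(\mu+x,\mu-x+y,\mu-y)$. The term $\iota=(12)$ of
$P(n)$ is $\beta^2q^{5\bg-3x-2\ell}b_\ell$, where $y=2(\ell+x-\bg)$. These terms
cancel the contribution of the lines with $\ell>\bg-x$, and leave
$\beta^2\sigma(x)$. Dually, the planes and the terms $\iota=(23)$ leave
$\beta^2\sigma(y)$. The terms $\iota=(13)$ give the last sum.
\end{proof}

For $g=2$ and $d=1$ the mass is $\beta^2\bigl(q^4+q^3-2-(q-1)b_1\bigr)$.
Multiplying by $q-1$ gives \eqref{eq:example}.

\section{Completing the Frobenius Map: Square-Zero Higgs Bundles}

From now on $k$ is algebraically closed. Given a local coordinate $x$, we write
$a'=da/dx$ and $D=\nabla_{d/dx}$. Note that $a''=0$ for every function $a$.

\subsection{The components}\label{sec:strata}
Let $(V,\theta)$ be a square-zero Higgs bundle of rank $r$. Put $K=\ker\theta$,
$Q=V/K$ and $N=Q\otimes\Omega^{-1}$. Then $(V,\theta)$ amounts to a pair of
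extensions
$$
0\to N\to K\to H\to0,\qquad 0\to K\to V\to Q\to0,
$$
with $K$ locally free and $H=H(\theta)$. Let $s=\rk Q$ and $h=\rk H=r-2s$. We
have $\deg H\equiv\deg V\pmod2$.

The stack of coherent sheaves of rank $m$ and given degree is smooth and
irreducible of dimension $m^2\bg$ \cite{Ho}. Stacks of extensions are smooth
over it, with irreducible fibres. So the square-zero Higgs bundles with given
$r$, $\deg V$, $s$ and $\deg Q$ form an irreducible stratum, if there are any.
At a general point of the stratum, $H$ is a general sheaf of its rank and
degree. The dimension of the stratum is
$$
s^2\bg+h^2\bg-\chi(H,N)-\chi(Q,H)-\chi(Q,N)=(2s+h)^2\bg=r^2\bg .
$$
A family of finite type meets finitely many strata. Hence the closures of the
strata are the irreducible components of the stack of square-zero Higgs bundles.

If $s>0$, rescaling $\theta$ shows that the fibres of $(V,\theta)\mapsto V$ have
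positive dimension. Consequently \emph{a general vector bundle carries no
non-zero square-zero Higgs field}.

\subsection{Deforming a Higgs field to a dormant connection}\label{sec:deform}

\begin{prop}\label{prop:deform}
If $\theta^2=0$ and $H(\theta)\cong F^*W$ for a vector bundle $W$, then
$(V,\theta)$ is a limit of Frobenius pull-backs.
\end{prop}

\begin{proof}
We first deform the split Higgs bundle $V_0=N\oplus H\oplus Q$, whose field is
the identity $Q\to N\otimes\Omega$. Let $I$ be the kernel of $F^*F_*N\to N$. The
canonical connection induces an isomorphism $I\to N\otimes\Omega=Q$. Indeed,
this is a local statement, and for $N=\OO_X$ the generator
$x\otimes1+1\otimes x$ of $I$ has derivative $1\otimes1$. Form the bundle
$$
\mathcal V_0=\bigl(I[\lambda]+\lambda\,(F^*F_*N)[\lambda]\bigr)
\oplus(F^*W)[\lambda]
$$
on $X\times\mathbb A^1$, with $\lambda$ times the canonical connection. It is
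dormant, and its fibre at $\lambda=0$ is $V_0$.

Cover $X$ by two affine open sets $X_1,X_2$. By removing points of $X_1\cap X_2$
from $X_1$, we may assume that $X_1\cap X_2$ has a coordinate $x$ and that $Q$
and $W$ are trivial on it. There $\mathcal V_0$ has a basis $v_i,f_i,w_j$ with
$$
Dv_i=f_i,\qquad Df_i=0,\qquad Dw_j=0 .
$$
The $v_i$, the $f_i$ and the $w_j$ reduce to bases of $Q$, $N$ and $H$.

The filtration $N\subset K\subset V$ splits on $X_1$ and on $X_2$, and any
splitting identifies $(V,\theta)$ with $V_0$. So $(V,\theta)$ is obtained from
$V_0$ by regluing along an automorphism $\tau$ over $X_1\cap X_2$, where
$\tau-1$ is a sum of maps $Q\to H$, $H\to N$ and $Q\to N$. Each matrix entry $a$
of these maps lifts to an endomorphism of $\mathcal V_0$ over $X_1\cap X_2$:
$$
\begin{array}{lll}
Q\to H:\qquad & v_i\mapsto aw_j,\qquad & f_i\mapsto\lambda a'w_j;\\
H\to N: & w_j\mapsto af_i+\lambda a'v_i;\qquad &\\
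Q\to N: & v_i\mapsto af_j, & f_i\mapsto\lambda a'f_j .
\end{array}
$$
In each case the other basis vectors go to zero. These endomorphisms commute
with $D$, because $a''=0$ and $2=0$.

Thus $\tau$ lifts to an endomorphism that commutes with $D$ and is invertible
modulo every power of $\lambda$. Regluing $\mathcal V_0$ along it gives a formal
family of dormant $\lambda$-connections with special fibre $(V,\theta)$. By
Grothendieck's existence theorem it comes from a family over $k[[\lambda]]$,
whose generic fibre has $\lambda\ne0$.
\end{proof}

\subsection{The homology of a limit}

\begin{prop}\label{prop:homology}
Let $(V,\theta)$ be a limit of Frobenius pull-backs, and put $H=H(\theta)$.
\begin{enumerate}
\item If $H$ is a non-zero vector bundle, then it is a Frobenius pull-back or it
carries a non-zero square-zero Higgs field.
\item If $H$ is a torsion sheaf, then it has even length at every point.
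\end{enumerate}
\end{prop}

\begin{proof}
Choose a dormant family $(\mathcal V,\lambda,\nabla)$ over $k[[\pi]]$ with
special fibre $(V,\theta)$ and $\lambda\ne0$.

(1) We work on the $\pi$-adic completion, over a small affine open subset of
$X$. Let $v_1,\dots,v_s$ be sections of $\mathcal V$ lifting a basis of $Q$. The
$v_i$ and the $Dv_i$ are a basis of a $D$-stable subbundle $\mathcal P$. The
formula
$$
D(av_i+bDv_i)=\lambda a'v_i+(a+\lambda b')Dv_i
$$
shows that $\mathcal P$ is acyclic for the differential $D$, also modulo $\pi$.
Put $\mathcal W=\mathcal V/\mathcal P$. Then $D$ vanishes on
$\mathcal W/\pi\mathcal W$, and the inclusion $K\subset V$ identifies $H$ with
$\mathcal W/\pi\mathcal W$.

Let $m$ be maximal with $D\mathcal W\subset\pi^m\mathcal W$. Since
$D(xw)-xDw=\lambda w$, the number $m$ is finite and $\pi^m$ divides $\lambda$.
Let $\lambda_1\in k$ be the reduction of $\pi^{-m}\lambda$. The reduction of
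$\pi^{-m}\nabla$ is a non-zero dormant $\lambda_1$-connection on $H$ over our
open set.

Contracted with $d/dx$, this operator is the first non-zero differential of the
Bockstein spectral sequence of $(\mathcal W,D)$ with respect to $\pi$. As
$\mathcal P$ is acyclic modulo $\pi$, that is also the spectral sequence of
$(\mathcal V,D)$. So neither $m$ nor the operator depends on the $v_i$. They do
not depend on $x$, since $\mathcal P$ does not, and they are compatible with
shrinking the open set. We therefore obtain a non-zero dormant
$\lambda_1$-connection on $H$ over all of $X$. The two alternatives in (1) are
the cases $\lambda_1\ne0$ and $\lambda_1=0$.

(2) Complete $\mathcal V$ at a point $x_0$ of the special fibre, and let
$\mathcal H$ be the homology of $D$ on the completion. It is killed by
$\lambda$, since $\lambda v=D(xv)$ whenever $Dv=0$. Multiplication by $\pi$
gives an exact sequence
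$$
0\longrightarrow\mathcal H/\pi\mathcal H\longrightarrow H_{x_0}
\longrightarrow\ker(\pi\,|\,\mathcal H)\longrightarrow0 .
$$
So $\mathcal H$ has finite length over $k[[\pi]]$, and the two outer terms have
the same dimension.
\end{proof}

The dormant objects of rank $r$ and degree $2d$ with $\lambda\ne0$ form an
irreducible stack of dimension $r^2\bg+1$. The locus $\lambda=0$ in its closure
has pure dimension $r^2\bg$ and consists of square-zero Higgs bundles. By
Section~\ref{sec:strata} it is a union of closures of strata.

Take a general point of one of these strata. If $h>0$, then $H$ is a general
vector bundle, so it is a Frobenius pull-back by
Proposition~\ref{prop:homology}(1). If $h=0$, then $H$ is a general torsion
sheaf and has length at most 1 at each point, so $H=0$ by
Proposition~\ref{prop:homology}(2). Together with
Proposition~\ref{prop:deform}, this proves Theorem~\ref{thm:limit}(1).

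\subsection{Odd rank}
The pairs $(\lambda,\nabla)$ on a bundle $V$ are the global sections of an
extension of $\OO_X$ by $\End V\otimes\Omega$. Dormancy is a homogeneous
quadratic condition on them. So in any family of bundles, the non-zero dormant
pairs up to scalars form a scheme that is proper over the base.

For trivial determinant, the dominance of $F^*$ is \cite[Theorem A.6]{Os}. We
need it in all degrees.

\begin{prop}\label{prop:dominant}
Every bundle of odd rank and even degree on $X$ carries a non-zero dormant pair
$(\lambda,\nabla)$. In particular, a general such bundle is a Frobenius
pull-back.
\end{prop}

\begin{proof}
Let the rank be $h$ and the degree $2e$. For a reduced curve $Y$ put
$B_Y=F_*\OO_Y/\OO_{Y'}$. We first find a smooth curve $Y$ of genus $g$ and a
bundle $E$ of rank $h$ and degree $e$ on $Y'$ such that
\begin{equation}\label{eq:vanish}
H^1(Y',\End E\otimes B_Y)=0 .
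\end{equation}

Let $C$ be an ordinary elliptic curve. Then $B_C$ is a line bundle of order
exactly 2 \cite{Ra}. If $A$ is a stable bundle of odd rank on $C'$, then $A$ and
$A\otimes B_C$ have different determinants. So $\Hom(A,A\otimes B_C)=0$, and
$H^1(\End A\otimes B_C)=0$ by Riemann--Roch. Stable bundles exist on $C'$ for
every coprime rank and degree \cite{At}. Taking a direct sum of copies of one
of them, we obtain the vanishing \eqref{eq:vanish} on $C$ in rank $h$ and any
degree.

Let $Y_0$ be a chain of $g$ ordinary elliptic curves $C_i$. The Frobenius map is
bijective on the cokernel of $\OO_{Y_0}\to\bigoplus\OO_{C_i}$, so
$B_{Y_0}=\bigoplus B_{C_i}$. Gluing bundles of degrees $e,0,\dots,0$ as above
gives \eqref{eq:vanish} on $Y_0$. Smooth $Y_0$ over $k[[\pi]]$ and extend the
bundle, which is possible because $H^2$ vanishes on a curve. The map
$\OO\to F_*\OO$ is injective on each fibre, so its cokernel is flat over the base
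and commutes with base change. By semicontinuity, \eqref{eq:vanish} holds on the
generic fibre.

By \eqref{eq:vanish}, the differential $H^1(\End E)\to H^1(\End F^*E)$ of
Frobenius pull-back is onto. Consider the stack of all pairs consisting of a
smooth curve of genus $g$ and a bundle of rank $h$ and degree $2e$ on it. It is
irreducible \cite{DM,Ho}, and we have shown that the Frobenius pull-backs contain
a non-empty open subset. The locus of bundles with a non-zero dormant pair is
closed, by properness. So it is the whole stack. The last assertion follows from
Section~\ref{sec:strata}.
\end{proof}

Let $r$ be odd and $\deg V$ even. On every stratum of Section~\ref{sec:strata},
$H$ has odd rank and even degree. At a general point it is a Frobenius pull-back,
by Proposition~\ref{prop:dominant}. By Proposition~\ref{prop:deform} the whole
stratum consists of limits. Conversely, a limit has even degree and
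$\theta^2=0$. This proves Theorem~\ref{thm:limit}(2).

\begin{proof}[Proof of Corollary~\ref{cor:resolve}]
There is a universal bundle on $X\times M$, and the construction preceding
Proposition~\ref{prop:dominant} makes $R$ projective over $M$. On the open set
$\lambda\ne0$ we can normalize $\lambda=1$. Cartier descent identifies this open
set with $U$, and the projection with $F^*$. By Theorem~\ref{thm:limit}(2) it is
dense, so $R$ is irreducible. Its complement is the locus $\lambda=0$.

The map $U\to M$ is affine, since $U$ is the complement of a relative hyperplane
section of $R$. So it is finite over an open set $M_0\subset M$ exactly when it
is proper over $M_0$. As $U$ is dense in $R$, this happens exactly when no point
with $\lambda=0$ lies over $M_0$.
\end{proof}

\end{document}
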